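\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cf}{\operatorname{cf}}

\newtheoremstyle{numberfirst}{11pt}{11pt}{}{}{\bfseries}{}{.5em}
     {\noindent\thmnumber{#2}. \thmname{#1}\thmnote{ #3}}
\theoremstyle{numberfirst}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{claim}[thm]{Claim}

\title{Pseudoradial spaces and split ordinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bella, Dow and Hern\'andez-Guti\'errez showed that, under $\bb=\cont=\omega_2$, some compact pseudoradial space is not strongly pseudoradial. In this paper we give a short proof of their theorem that works in $\mathrm{ZFC}$. The space is obtained by doubling points of $\omega_2+1$. It is scattered, radial and almost radial, which answers one of their questions. The same construction also yields a simpler proof of their result that $\bb=\cont$ gives a compact, sequentially compact preimage of $\omega_1+1$ in which no copy of $\omega_1+1$ is mapped cofinally.
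\end{abstract}

\maketitle

\section{Introduction}

Throughout, spaces are Hausdorff and ordinals carry the order topology.

A space $X$ is \emph{radial} if, whenever $A\subset X$ and $x\in\overline{A}\setminus A$, some transfinite sequence in $A$ converges to $x$. It is \emph{pseudoradial} if for each non-closed $A$ this happens for at least one $x\in\overline{A}\setminus A$. If, moreover, the sequence can always be taken \emph{thin}, meaning that no proper initial segment of it has $x$ in its closure, then $X$ is \emph{almost radial}.

Brazas and Fabel \cite{BF} introduced a variant in which the sequence has to be continuous at all of its limit stages.

\begin{defi}
A space $X$ is \emph{strongly pseudoradial} if each non-closed $A\subset X$ admits a limit ordinal $\gamma$ and a continuous $f:\gamma+1\to X$ with $f[\gamma]\subset A$ and $f(\gamma)\notin A$.
\end{defi}

Small compact spaces cannot separate the two notions in $\mathrm{ZFC}$. By a theorem of Balogh, Dow, Fremlin and Nyikos \cite{BDFN}, under $\mathrm{PFA}$ all compact spaces of character at most $\omega_1$ are strongly pseudoradial (see \cite[Corollary 1.3]{BDH}).\footnote{Numbered references to \cite{BDH} and \cite{BF} are to the arXiv versions. In \cite[Example 5.4]{BF} the one-point compactification of an uncountable discrete space is proposed as a pseudoradial space that is not strongly pseudoradial. That space is Fr\'echet, however, and hence strongly pseudoradial.}

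Bella, Dow and Hern\'andez-Guti\'errez \cite[Theorem 1.4]{BDH} proved that $\bb=\cont=\omega_2$ implies the existence of a compact pseudoradial space that is not strongly pseudoradial. They build a $\mathcal{T}$-algebra, in the sense of Koszmider \cite{K}, by a recursion of length $\cont$. The recursion makes the Stone space sequentially compact, and pseudoradiality then comes from a theorem of Juh\'asz and Szentmikl\'ossy \cite{JS}. We show that none of this is needed, and neither is the hypothesis.

\begin{thm}\label{main}
There is, in $\mathrm{ZFC}$, a compact pseudoradial space that is not strongly pseudoradial. It can be taken to be scattered, radial, almost radial and of cardinality $\omega_2$.
\end{thm}

The proof occupies Sections \ref{splitting} and \ref{proof-main} and uses only basic facts about closed unbounded sets. It also gives a positive answer to \cite[Question 5.3]{BDH}, which asks for an almost radial example under $\mathrm{MA}+\cont=\omega_2$.

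In our space strong pseudoradiality fails at a point of character $\omega_2$, while in \cite{BDH} it fails at a point of character $\omega_1$. This additional feature is the content of \cite[Theorem 5.2]{BDH}. In Section \ref{killing} we recover it under the same hypothesis, again without $\mathcal{T}$-algebras.

\begin{thm}\label{second}
If $\bb=\cont$, there are a compact, sequentially compact space $X$ and a continuous surjection $\pi:X\to\omega_1+1$ such that:
\begin{enumerate}
\item $\pi^{\leftarrow}(\omega_1)$ is a single point, of character $\omega_1$, at which $X$ fails to be strongly pseudoradial;
\item for each embedding $e:\omega_1+1\to X$, the range of $\pi\circ e$ lies in $\alpha\cup\{\omega_1\}$ for some $\alpha<\omega_1$.
\end{enumerate}
If also $\cont\leq\omega_2$, then $X$ is pseudoradial.
\end{thm}

The idea of splitting ordinals in order to destroy copies of $\omega_1$ is due to Nyikos. From a consequence of $\diamondsuit$ he obtained a two-to-one perfect preimage of $\omega_1$ with no copy of $\omega_1$; see \cite[19.1]{F} and \cite{N}. That example is discussed in \cite[Section 5]{BDH}, and it is the closest earlier work to Theorem \ref{main}. Our contribution is to move it to $\omega_2$, where Shelah's club guessing argument \cite{S} supplies the required principle in $\mathrm{ZFC}$, and to notice that the resulting space is radial. For Theorem \ref{second} we keep the strategy of \cite{BDH}, which is to destroy copies of $\omega^2+1$ with a dominating function while protecting previously chosen sequences. The simplification comes from treating each countable limit ordinal separately, using only clopen subsets of that ordinal.

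\section{Split ordinals}\label{splitting}

Let $\kappa$ be a regular uncountable cardinal. If $\delta$ is a limit ordinal and $U,D\subset\delta$, we say that $U$ \emph{splits} $D$ when both $D\cap U$ and $D\setminus U$ are unbounded in $\delta$.

Suppose that for each limit ordinal $\delta<\kappa$ we have a family $\U_\delta$, possibly empty, of clopen unbounded subsets of $\delta$. Put $\U_\delta=\emptyset$ for all other $\delta\leq\kappa$, and let $\U=\bigcup_\delta\U_\delta$. For $U\in\U_\delta$, the characteristic function $\chi_U:\kappa+1\to2$ is continuous at every point except $\delta$.

We define $X=X(\U)$ to be the closure in $(\kappa+1)\times2^{\U}$ of the set of points
$$
\tilde\alpha=\pair{\alpha,\pair{\chi_U(\alpha):U\in\U}},\qquad\alpha\leq\kappa.
$$
Let $\pi:X\to\kappa+1$ and $\pi_U:X\to2$ be the coordinate maps. Then $X$ is compact, $\pi$ is onto, and
\begin{equation}\label{star}
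\pi_U(x)=\chi_U(\pi(x))\quad\text{whenever }U\in\U_\delta\text{ and }\pi(x)\neq\delta.\tag{$*$}
\end{equation}
Indeed, the points at which \eqref{star} fails form an open set containing no $\tilde\alpha$.

By \eqref{star}, two points of $\pi^{\leftarrow}(\delta)$ can differ only at coordinates in $\U_\delta$. In particular, $\pi^{\leftarrow}(\kappa)$ is a single point, which we call $\rho$. The set $X\setminus\{\rho\}$ is not closed, because its image $\kappa$ is not compact.

We say that $\U$ \emph{splits clubs} if for every club (closed unbounded set) $C\subset\kappa$ there are $\delta<\kappa$ and $U\in\U_\delta$ such that $U$ splits $C\cap\delta$.

\begin{lemma}\label{no-copy}
If $\U$ splits clubs, then there is no continuous $f:\gamma+1\to X$, with $\gamma$ a limit ordinal, such that $f[\gamma]\subset X\setminus\{\rho\}$ and $f(\gamma)=\rho$. Hence $X$ is not strongly pseudoradial.
\end{lemma}

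\begin{proof}
Suppose that $f$ is such a map. By passing to a closed cofinal subset of $\gamma$ we may assume that $\gamma$ is regular. Let $h=\pi\circ f$, so that $h[\gamma]\subset\kappa$ and $h(\gamma)=\kappa$. By continuity at $\gamma$, the set $h[\gamma]$ is cofinal in $\kappa$, and for each $\alpha<\kappa$ we have
$$
b(\alpha)=\sup\{\xi<\gamma:h(\xi)\leq\alpha\}<\gamma.
$$
Since $\xi\leq b(h(\xi))$ for all $\xi<\gamma$, the set $b[\kappa]$ is cofinal in $\gamma$. Both cardinals are regular, so $\gamma=\kappa$.

Let $C$ be the club of limit ordinals below $\kappa$ that are closed under $h$ and $b$. If $\alpha\in C$, then $h(\alpha)\leq\alpha$ by continuity, and $h(\alpha)<\alpha$ would give $\alpha\leq b(h(\alpha))<\alpha$. So $h$ is the identity on $C$.

Take $\delta<\kappa$ and $U\in\U_\delta$ that splits $C\cap\delta$. By \eqref{star}, $\pi_U\circ f$ agrees with $\chi_U$ on $C\cap\delta$. Thus it takes both values cofinally often below $\delta$, which contradicts its continuity at $\delta$.
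\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof-main}

Here $\kappa=\omega_2$, and each $\U_\delta$ will have at most one element.

For every $\delta<\omega_2$ of cofinality $\omega$, fix a sequence $0=\delta_0<\delta_1<\cdots$ with supremum $\delta$, and let $I(\delta,n)=(\delta_n,\delta_{n+1}]$. Any union of these intervals is clopen in $\delta$. Given a club $E\subset\omega_2$, let
$$
N(\delta,E)=\{n<\omega:E\cap I(\delta,n)\neq\emptyset\}.
$$
When this set is infinite, list it as $n_0<n_1<\cdots$ and put
$$
U(\delta,E)=\bigcup_{k<\omega}I(\delta,n_{2k}).
$$
Let $\U^E$ be the family of all the sets $U(\delta,E)$ so defined. The proof of the next claim is Shelah's club guessing argument.

\begin{claim}\label{guess}
For some club $E\subset\omega_2$, the family $\U^E$ splits clubs.
\end{claim}

\begin{proof}
Suppose not. Starting with $E_0=\omega_2$ and intersecting at limit stages, choose a decreasing sequence of clubs $\pair{E_\xi:\xi<\omega_1}$ such that no $U(\delta,E_\xi)$ splits $E_{\xi+1}\cap\delta$. The set $\bigcap_{\xi<\omega_1}E_\xi$ is a club in $\omega_2$. Let $\delta$ be the supremum of its first $\omega$ elements.

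The sets $N(\delta,E_\xi)$ form a decreasing $\omega_1$-sequence of infinite subsets of $\omega$, so $N(\delta,E_\xi)=N(\delta,E_{\xi+1})$ for some $\xi$. Then $E_{\xi+1}$ meets $I(\delta,n)$ for every $n\in N(\delta,E_\xi)$. Hence $U(\delta,E_\xi)$ splits $E_{\xi+1}\cap\delta$, a contradiction.
\end{proof}

Fix such an $E$ and let $X=X(\U^E)$. This space is compact, and by Lemma \ref{no-copy} it is not strongly pseudoradial. The fibers of $\pi$ have at most two points, so $|X|=\omega_2$. The following claim therefore finishes the proof of Theorem \ref{main}.

\begin{claim}\label{radial}
$X$ is scattered, radial and almost radial.
\end{claim}

\begin{proof}
Let $x\in X$ and $\alpha=\pi(x)$. As $[0,\alpha]$ is clopen and $\pi^{\leftarrow}(\alpha)$ is finite, $x$ has a clopen neighborhood $V$ such that $\pi(y)<\alpha$ for all $y\in V\setminus\{x\}$. So in any non-empty subspace a point with least image under $\pi$ is isolated, and $X$ is scattered.

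Now suppose that $x\in\overline{A}\setminus A$. Then $\pi[A\cap V]$ is a subset of $\alpha$ with $\alpha$ in its closure. Hence $\alpha$ is a limit ordinal, and there are points $x_\xi\in A\cap V$, for $\xi<\cf\alpha$, whose images increase to $\alpha$. If $W$ is an open neighborhood of $x$, then $\pi[V\setminus W]$ is a compact, and so bounded, subset of $\alpha$. It follows that $x_\xi\in W$ for all large $\xi$, that is, the sequence converges to $x$. It is thin because $\pi$ maps each of its proper initial segments to a bounded subset of $\alpha$.
\end{proof}

\section{Destroying cofinal copies of $\omega_1$}\label{killing}

In this section $\bb=\cont$ and $\kappa=\omega_1$, and we prove Theorem \ref{second}.

Fix a limit ordinal $\delta<\omega_1$. For $A,B\subset\delta$, write $A\subset^*B$ if $A\setminus B$ is bounded in $\delta$, and $A\perp B$ if $A\cap B$ is bounded in $\delta$. A \emph{ladder} is an unbounded subset of $\delta$ of order type $\omega$. A subset of $\delta$ is \emph{rich} if it contains unboundedly many of its own limit points.

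We begin with a binary tree argument of a kind familiar from \cite{BV}; one is also used in \cite{BDH}.

\begin{lemma}\label{unsplit}
Let $\V$ be a family of fewer than $\cont$ subsets of $\delta$ such that any $V,W\in\V$ satisfy $V\subset^*W$, $W\subset^*V$ or $V\perp W$. Then every ladder $A$ contains a ladder that no member of $\V$ splits.
\end{lemma}

\begin{proof}
Suppose not. Starting with $A_\emptyset=A$, for $s\in2^{<\omega}$ choose $V_s\in\V$ that splits $A_s$, and put $A_{s^\frown0}=A_s\cap V_s$ and $A_{s^\frown1}=A_s\setminus V_s$. For each $r\in2^\omega$, choose a ladder $A_r\subset A$ with $A_r\subset^*A_{r\restriction n}$ for all $n$.

Since $|\V|<\cont$, a single $V\in\V$ splits both $A_r$ and $A_{r'}$ for some $r\neq r'$, say with $s^\frown0\subset r$ and $s^\frown1\subset r'$. Now $A_r\subset^*V_s$ and $A_{r'}\perp V_s$. So $V\cap V_s$, $V_s\setminus V$ and $V\setminus V_s$ are all unbounded, a contradiction.
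\end{proof}

Let $\{D_\xi:\xi<\cont\}$ list the unbounded subsets of $\delta$.

\begin{lemma}\label{recursion}
There are ladders $B_\xi\subset D_\xi$ and clopen sets $U_\xi\subset\delta$ such that, for all $\xi<\cont$:
\begin{enumerate}[label=(\alph*)]
\item if $\eta<\xi$, then $U_\xi\subset^*U_\eta$ or $U_\xi\perp U_\eta$;
\item no $U_\eta$ with $\eta<\xi$ splits $B_\xi$, and $U_\xi\perp B_\eta$ for all $\eta\leq\xi$;
\item if $D_\xi$ is rich, then $U_\xi$ splits $D_\xi$; otherwise $U_\xi=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
At stage $\xi$, use (a) and Lemma \ref{unsplit} to find a ladder $B_\xi\subset D_\xi$ that no earlier $U_\eta$ splits. If $D_\xi$ is not rich, put $U_\xi=\emptyset$. If it is rich, we may take $B_\xi=\{\beta_0<\beta_1<\cdots\}$ to consist of limit points of $D_\xi$. Choose strictly increasing sequences $\pair{\beta_{n,m}:m<\omega}$ in $D_\xi$ with supremum $\beta_n$ and with $\beta_n<\beta_{n+1,0}$.

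Each $B_\eta\cap\beta_n$ is finite and each $U_\eta$ is clopen. So for $\eta\leq\xi$ there is $g_\eta:\omega\to\omega$ such that, for all $n$,
\begin{enumerate}[label=(\roman*)]
\item $B_\eta$ misses $(\beta_{n,g_\eta(n)},\beta_n)$, and
\item if $\eta<\xi$, then $\chi_{U_\eta}$ is constant on $(\beta_{n,g_\eta(n)},\beta_n]$.
\end{enumerate}
Since $\xi<\bb$, some $g:\omega\to\omega$ eventually dominates every $g_\eta$. Let
$$
J_n=(\beta_{n,g(n)},\beta_{n,g(n)+1}]\quad\text{and}\quad U_\xi=\bigcup_{n<\omega}J_n.
$$
This is a locally finite union of clopen subsets of $\delta$, so it is clopen. Each $J_n$ meets $D_\xi$ and misses $B_\xi$, which gives (c). Condition (b) follows from (i).

Finally, let $\eta<\xi$. By (ii), for all large $n$ the interval $J_n$ is contained in $U_\eta$ if $\beta_n\in U_\eta$, and misses $U_\eta$ otherwise. As $U_\eta$ does not split $B_\xi$, the same alternative holds for all large $n$. This gives (a).
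\end{proof}

Let $\U_\delta=\{U_\xi:D_\xi\text{ is rich}\}$. Do this for every limit $\delta<\omega_1$, and let $X=X(\U)$.

\begin{claim}\label{seqcomp}
$X$ is sequentially compact.
\end{claim}

\begin{proof}
Let $\pair{x_n:n<\omega}$ be a sequence in $X$. We may assume that $\pair{\pi(x_n):n<\omega}$ is constant or strictly increasing; let $\delta$ be its limit. By \eqref{star}, the sequence converges in every coordinate $U\notin\U_\delta$. So we may suppose that $\U_\delta\neq\emptyset$, and it is enough to find a subsequence that converges in all coordinates from $\U_\delta$. We use the notation of Lemma \ref{recursion} for this $\delta$.

In the increasing case, $\{\pi(x_n):n<\omega\}=D_\xi$ for some $\xi$. By (b), no member of $\U_\delta$ splits $B_\xi$. By \eqref{star}, the points $x_n$ with $\pi(x_n)\in B_\xi$ form the required subsequence.

In the constant case, the sequence lies in $F=\pi^{\leftarrow}(\delta)$. For $U\in\U_\delta$, let $\widehat{U}=\{x\in F:\pi_U(x)=1\}$. The points $\tilde\alpha$ are dense in $X$, so $U\subset^*U'$ implies $\widehat{U}\subset\widehat{U'}$, and $U\perp U'$ implies $\widehat{U}\cap\widehat{U'}=\emptyset$. Order $F$ lexicographically, reading the coordinates $U_\xi\in\U_\delta$ in the order of their indices. By (a), any two points of $\widehat{U_\xi}$ agree at all coordinates up to and including the $\xi$th. Therefore each $\widehat{U_\xi}$ is convex. A monotone subsequence of $\pair{x_n:n<\omega}$ is eventually inside or eventually outside each convex set, so it is as required.
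\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
Given a club $C\subset\omega_1$, let $\delta$ be the supremum of its first $\omega$ limit points. Then $C\cap\delta$ is rich, so by (c) it is split by a member of $\U_\delta$. Thus $\U$ splits clubs and Lemma \ref{no-copy} applies. By compactness, the sets $\pi^{\leftarrow}[(\alpha,\omega_1]]$, $\alpha<\omega_1$, form a local base at $\rho$, and no countably many of them do. This proves (1).

Let $e:\omega_1+1\to X$ be an embedding. Lemma \ref{no-copy} gives $e(\omega_1)\neq\rho$, so $\beta=\pi(e(\omega_1))$ is countable. By continuity, $\pi\circ e$ is at most $\beta$ outside a countable set, and (2) follows.

The last assertion follows, as in \cite{BDH}, from Claim \ref{seqcomp} and the theorem of \cite{JS} that under $\cont\leq\omega_2$ all compact, sequentially compact spaces are pseudoradial.
\end{proof}

\section{Final comments and a question}

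A compact space of cardinality at most $\omega_1$ has character at most $\omega_1$. So, if $\mathrm{PFA}$ is consistent, the result of \cite{BDFN} quoted in the Introduction shows that the cardinality $\omega_2$ in Theorem \ref{main} cannot be lowered.

The same result explains why Section \ref{killing} needs large families. If $\kappa=\omega_1$ and $|\U_\delta|\leq\omega_1$ for all $\delta$, then $X(\U)$ has weight $\omega_1$, and under $\mathrm{PFA}$ it is strongly pseudoradial.

In the space of Theorem \ref{main}, no sequence in $X\setminus\{\rho\}$ of length less than $\omega_2$ converges to $\rho$. Hence this space does not settle \cite[Question 1.5]{BDH}, which concerns $\mathrm{PFA}$ and spaces in which sequences of length at most $\omega_1$ suffice.

We also do not know whether the hypothesis of Theorem \ref{second} can be removed.

\begin{ques}
Is there, in $\mathrm{ZFC}$, a compact, sequentially compact space with a continuous map onto $\omega_1+1$ that satisfies (1) and (2) of Theorem \ref{second}?
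\end{ques}

\end{document}
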